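\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\sS{\mathscr S}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Sobolev Darboux charts]{Sobolev Darboux Charts of Bounded Measurable Symplectic Forms: Counterexamples and the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Darboux's theorem fails in Sobolev spaces for bounded measurable symplectic forms. In dimension at least six there is a closed, bounded, uniformly nondegenerate $2$-form which on no open set is the pullback of the standard form by a $W^{1,2}$ map. In dimension at least four the same happens in $W^{1,p}$, for any given $p>4$, with a uniformly positive bounded K\"ahler form. For forms within distance $\delta$ of the standard one, we prove that the critical Sobolev exponent of Darboux charts has exact order $1/\delta$ in every dimension at least four.
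\end{abstract}

\maketitle

\section{Introduction and Main Result}

Consider the pullback equation in $\R^d$, $d=2n$:
\begin{equation}\label{PB}
u^*\omega_0:=\sum_{j=1}^n\dif u^{2j-1}\wedge\dif u^{2j}=\omega,
\end{equation}
where $\omega_0=\sum_j\dif x_{2j-1}\wedge\dif x_{2j}$ and $\omega$ is a given closed nondegenerate $2$-form. For smooth $\omega$, Darboux's theorem provides local smooth solutions, and Moser \cite{Mo} obtained them from a flow. Bandyopadhyay and Dacorogna \cite{BD} proved that for H\"older data the solution gains a full derivative (see also \cite{DK,CDK,Kn}). Marsden \cite{Ma} remarked that no Darboux theorem can be expected for distributional forms. For continuous forms, H\"ormann, Konjik and Kunzinger \cite{HKK} constructed Darboux coordinates in the sense of Colombeau's generalized functions.

When $n=1$, (\ref{PB}) is the prescribed Jacobian equation \cite{DM}. For positive bounded densities it has H\"older solutions in a weak sense \cite{RY,Mc}, but in general no bi-Lipschitz solution \cite{BK,Mc}. For densities close to a constant, optimal transport gives solutions in $W^{1,p}$ with large $p$ \cite{Ca}. Without positivity, Tak\'a\v c \cite{Ta} found bounded data with no Lipschitz solution, and the recent preprint \cite{HJ} gives continuous data with no local $W^{1,2}$ solution. For $n\geq2$ the equation is a system. To our knowledge, it has remained open whether a bounded measurable symplectic form has Darboux coordinates in any Sobolev space. We answer this question in the negative for $n\geq3$, and we find the order of the best exponent near $\omega_0$ for all $n\geq2$.

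For an open set $V$ and $p\geq2$, let $\sS^p_\omega(V)$ be the class of all $u\in W^{1,p}(V;\R^d)$ which satisfy (\ref{PB}) almost everywhere. We require neither continuity nor injectivity, and we impose no boundary condition. The restriction $p\geq2$ is the natural one: it makes $u^*\omega_0$ integrable and closed. Closedness is always meant in the sense of distributions. We call $\omega$ \emph{nowhere $p$-solvable} if $\sS^p_\omega(B)=\emptyset$ for every ball $B$. Here is the main result.

\begin{theorem}\label{Main}
In each of the following cases there is a closed $2$-form $\omega\in L^\infty(\R^{2n})$ which is nowhere $p$-solvable and has the stated property almost everywhere.
\begin{enumerate}[(i)]
\item $n\geq3$ and $p=2$: $\ \frac12\leq\omega^n/\omega_0^n\leq\frac32$. In particular, $\omega^{-1}$ is bounded.
\item $n\geq3$ and $p>2$ is given: $\omega$ takes values in a compact convex set of nondegenerate forms.
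\item $n\geq2$ and $p>4$ is given: $\omega$ is of type $(1,1)$ on $\mathbb C^n$, and $\frac12\omega_0\leq\omega\leq C\omega_0$ for some $C=C(p)$.
\item $n\geq2$, $\delta\in(0,1)$ and $p=C_0/\delta$, where $C_0$ is an absolute constant: $\ |\omega-\omega_0|\leq\delta$.
\end{enumerate}
\end{theorem}

The exponent in (iv) is optimal up to a constant.

\begin{theorem}\label{Pos}
There is $c=c(n)>0$ with the following property. Let $p\geq2$, and let $\omega$ be a closed $2$-form on an open set $U\subset\R^{2n}$ with $|\omega-\omega_0|\leq c/p$ a.e. Then every point of $U$ has an open neighbourhood $V$ and a homeomorphism $u$ of $V$ onto an open set such that
$$
u\in\sS^p_\omega(V),\qquad u^{-1}\in W^{1,p}(u(V);\R^{2n}).
$$
\end{theorem}

\begin{remark}
Each form in Theorem \ref{Main} is an $L^1$-limit of smooth symplectic forms satisfying the same bounds. In (ii)--(iv) all its mollifications are symplectic as well. We do not decide the case $p=2$ under the condition in (ii), the range $2\leq p\leq4$ for K\"ahler forms, or that range in dimension four.
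\end{remark}

Let $p_n(\delta)$ be the supremum of those $p\geq2$ for which (\ref{PB}) has a $W^{1,p}$ solution near every point, for every closed $\omega$ with $|\omega-\omega_0|\leq\delta$.

\begin{corollary}
For $n\geq2$ and $0<\delta\leq c/2$,
$$
c/\delta\leq p_n(\delta)\leq C_0/\delta .
$$
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{Pos}. The upper bound follows from Theorem \ref{Main} (iv), since $\sS^p_\omega(B)$ decreases as $p$ increases.
\end{proof}

The proof of Theorem \ref{Main} rests on a constraint which is absent when $n=1$. If $u$ solves (\ref{PB}), then the closed form $\zeta=\dif u^1\wedge\dif u^3$ satisfies the \emph{linear} equation $\zeta\wedge\omega^{n-1}=0$. We let $\omega$ oscillate in fine layers. Closedness preserves some components of $\zeta$ across the layers, and the linear equation forces others to change. Around suitable cycles of values of $\omega$ this amplifies $\zeta$. Amplification at successively finer scales goes back to \cite{BK,Mc}, and the use of iterated laminates to destroy integrability to \cite{Fa,CFM,AFS}.

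The paper is arranged as follows. Section 2 contains two estimates for closed forms on fine layers. In Section 3 they are used to reduce nonsolvability to linear algebra. In Section 4 we exhibit the cycles and prove Theorem \ref{Main}. In Section 5 we prove Theorem \ref{Pos}. The Appendix collects the standard facts that we need.

\section{Two estimates for laminates}

Let $e_i$ be the standard basis of $\R^d$, $e^i$ its dual basis and $e^{ij}=e^i\wedge e^j$. The space $\Lambda^2$ of constant $2$-forms carries the norm for which the $e^{ij}$, $i<j$, are orthonormal. We write $\zeta_{ij}=\zeta(e_i,e_j)$. The complex structure is given by $Je_{2j-1}=e_{2j}$, and $\Lambda^{1,1}\subset\Lambda^2$ is the space of $J$-invariant forms. The letter $C$ stands for constants which may change from line to line.

A linear functional $\ell$ on $\Lambda^2$ is \emph{tangential} to a covector $\xi\neq0$ if $\ell(\xi\wedge\eta)=0$ for all $\eta$. For instance, $\ell$ is tangential to $e^1$ exactly when it is a combination of the $\zeta_{ij}$ with $i,j\geq2$.

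Fix $r\in[1,\infty)$, with conjugate exponent $r'$, and a bounded open set $G$. A sequence of closed $2$-forms $\zeta^k$ is \emph{admissible with limit $\zeta$} if it is bounded in $L^r(G)$ and converges in distributions to $\zeta\in L^r(G)$. The index $k$ may run through any infinite subset of $\mathbb N$. For an open interval $I\subset(0,1)$ put
$$
L_k(\xi,I):=\{x\in G:\ k\,\xi(x)\in I+\Z\}.
$$

\begin{lemma}\label{Lam}
Let $\ell$ be tangential to $\xi$, and let $G^k\subset G$ be increasing open sets with union $G$. For every admissible sequence,
$$
|I|\int_G|\ell(\zeta)|^r\leq\liminf_{k\to\infty}\int_{L_k(\xi,I)\cap G^k}|\ell(\zeta^k)|^r .
$$
\end{lemma}
\begin{proof}
Let $h$ be smooth and $1$-periodic, with $0\leq h\leq1_{I+\Z}$ and mean $\bar h>0$. Put $h_k(x)=h(k\xi(x))$. We claim that
\begin{equation}\label{CC}
\int\psi\,h_k\,\ell(\zeta^k)\longrightarrow\bar h\int\psi\,\ell(\zeta),\qquad\psi\in C^\infty_c(G).
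\end{equation}
This is an elementary case of compensated compactness \cite{Tar}. After a linear change of coordinates we may assume that $\xi=e^1$ and $\ell(\zeta)=\zeta_{ij}$ with $i,j\geq2$. Let $H$ be a periodic primitive of $h-\bar h$, and test the identity
$$
\p_1\zeta^k_{ij}+\p_i\zeta^k_{j1}+\p_j\zeta^k_{1i}=0
$$
against $k^{-1}\psi(x)H(kx_1)$. Since $\zeta^k$ is bounded in $L^1$, this gives $\int\psi(h_k-\bar h)\zeta^k_{ij}=O(1/k)$, and (\ref{CC}) follows.

If $\|\psi\|_{L^{r'}}\leq1$, then $\limsup_k\|\psi h_k\|_{L^{r'}}\leq\bar h^{1/r'}$. For large $k$ the function $\psi h_k$ vanishes outside $L_k(\xi,I)\cap G^k$. By H\"older's inequality and (\ref{CC}), taking the supremum over $\psi$,
$$
\bar h\,\|\ell(\zeta)\|_{L^r(G)}\leq\bar h^{1/r'}\liminf_k\|\ell(\zeta^k)\|_{L^r(L_k(\xi,I)\cap G^k)}.
$$
It remains to let $\bar h\uparrow|I|$.
\end{proof}

The second estimate distributes several functionals over disjoint sets.

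\begin{lemma}\label{Split}
Let $\Phi=\max_{1\leq j\leq m}|\ell_j|$, where $m\leq5$ and $\ell_j$ is tangential to $\xi_j$. Assume that
\begin{equation}\label{Alt}
\text{either }\ \xi_1=\dots=\xi_m\quad\text{or}\quad r>2 .
\end{equation}
Then for each $k$ there are disjoint open sets $G_{0,k},\dots,G_{m,k}\subset G$ such that, for every admissible sequence,
$$
\int_G\Phi(\zeta)^r\leq\liminf_{k\to\infty}\Big(\sum_{j=1}^m\int_{G_{j,k}}|A\,\ell_j(\zeta^k)|^r+\int_{G_{0,k}}\big(\tfrac12\Phi(\zeta^k)\big)^r\Big).
$$
Here $A\geq5$ depends only on $r$, and is an absolute constant for $r\geq3$.
\end{lemma}
\begin{proof}
In the first case take disjoint intervals $I_j$ of length $1/5$, set $G_{j,k}=L_k(\xi_1,I_j)$ and $G_{0,k}=\emptyset$, and apply Lemma \ref{Lam}.

Now let $r>2$. Rescale the $\xi_j$ so that any two of them are linearly independent over $\mathbb Q$. For small $\lambda>0$ put $I=(0,2\lambda)$ and
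$$
L_{j,k}=L_k(\xi_j,I),\qquad G_{0,k}=\bigcup_{i\neq j}L_{i,k}\cap L_{j,k},\qquad G_{j,k}=L_{j,k}\setminus\overline{G_{0,k}}.
$$
Up to a null set, $L_{j,k}$ is the union of $G_{j,k}$ and the sets $L_{i,k}\cap L_{j,k}$, $i\neq j$. For $i\neq j$, the indicator of $L_{i,k}\cap L_{j,k}$ tends weakly-$*$ to $4\lambda^2$. To see this, approximate $1_{I+\Z}$ by trigonometric polynomials and use the Riemann--Lebesgue lemma.

Pass to a subsequence which realizes the lower limit and along which the limits
$$
\alpha_j=\lim\|\ell_j(\zeta^k)\|_{L^r(G_{j,k})},\qquad\alpha_0=\lim\|\Phi(\zeta^k)\|_{L^r(G_{0,k})}
$$
exist. Apply (\ref{CC}) to $\ell_j$ and $\xi_j$, with $\bar h=\lambda$. H\"older's inequality on $G_{j,k}$ and on $L_{j,k}\cap G_{0,k}$ yields
$$
\lambda\|\ell_j(\zeta)\|_{L^r(G)}\leq\alpha_j+(16\lambda^2)^{1-1/r}\alpha_0 .
$$
Summing over $j$, we find
$$
\|\Phi(\zeta)\|_{L^r(G)}\leq\lambda^{-1}\sum_{j=1}^m\alpha_j+80\lambda^{1-2/r}\alpha_0 .
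$$
The right side has at most six terms, so it is at most six times the largest one. Choose $\lambda$ with $480\lambda^{1-2/r}\leq\frac12$, and put $A=6/\lambda$. For $r\geq3$ we may take $\lambda=960^{-3}$.
\end{proof}

\section{A criterion for nonsolvability}

From now on $n\geq2$, $p\geq2$ and $r=p/2$, until the end of Section 4. Let $E$ be $\Lambda^2$ or $\Lambda^{1,1}$. Let $\cO$ be a bounded connected open subset of $E$ which contains $\omega_0$ and whose closure consists of nondegenerate forms. For $a\in\cO$ put
$$
Z_a:=\{\zeta\in\Lambda^2:\ \zeta\wedge\zeta=0,\ \ \zeta\wedge a^{n-1}=0\}.
$$
If $\theta\in Z_{\omega_0}$ and $u$ solves (\ref{PB}), then $u^*\theta$ is a closed form in $L^r$, and
\begin{equation}\label{Cone}
u^*\theta(x)\in Z_{\omega(x)}\quad\text{for a.e. }x.
\end{equation}

A \emph{move from $a$ to $b$ with normal $\xi$ and weight $\lambda\in(0,1)$} means that $a,b\in\cO$, that $b-a=\xi\wedge\eta$ for some $\eta$, and that the segment from $b$ to $a-\frac{\lambda}{1-\lambda}(b-a)$ lies in $\cO$.

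A \emph{label} is a pair $(a,\Phi)$, where $a\in\cO$ and $\Phi$ is a seminorm on $\Lambda^2$. Its \emph{size} is $\max_{|\zeta|=1}\Phi(\zeta)$. A label will describe a region on which $\omega=a$, together with the part of $u^*\theta$ that we measure there. We allow three replacements of labels.
\begin{enumerate}[{\bf(R1)}]
\item If $\Phi\leq\Psi$ on $Z_a$, replace $(a,\Phi)$ by $(a,\Psi)$.
\item Given a move from $a$ to $b$ with normal $\xi$ and weight $\lambda$, and $\ell$ tangential to $\xi$, replace $(a,|\ell|)$ by $(b,(2/\lambda)^{1/r}|\ell|)$.
\item If $\Phi$ is as in Lemma \ref{Split}, replace $(a,\Phi)$ by the labels $(a,A|\ell_1|),\dots,(a,A|\ell_m|)$ and $(a,\frac12\Phi)$.
\end{enumerate}
Finitely many replacements turn $(a,\Phi)$ into a finite family of labels. Let $\nu_a(\Phi)$ be the infimum, over all families obtained in this way, of the largest size in the family. We write $\nu_a(\ell)$ for $\nu_a(|\ell|)$. Clearly $\nu_a(\Phi)<\infty$ and $\nu_a(s\Phi)=s\,\nu_a(\Phi)$ for $s>0$. In the situations of the three rules we have, respectively,
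\begin{align}
\nu_a(\Phi)&\leq\nu_a(\Psi),\label{V1}\\
\nu_a(\ell)&\leq(2/\lambda)^{1/r}\nu_b(\ell),\label{V2}\\
\nu_a(\Phi)&\leq A\max_j\nu_a(\ell_j).\label{V3}
\end{align}
In (\ref{V3}) the term $\frac12\nu_a(\Phi)$ has been dropped from the maximum, which is allowed because $\nu_a(\Phi)$ is finite. By (\ref{V1}), $\nu_a(\Phi)$ depends only on the restriction of $\Phi$ to $Z_a$.

For a ball $B$, let $\cX(B)$ be the set of smooth closed forms on $\R^d$ which take values in $\cO$ and equal $\omega_0$ outside a compact subset of $B$. For $N\in\mathbb N$ put
$$
S_{B,N}(\omega):=\Big\{u\in\sS^p_\omega(B):\ \int_Bu=0,\ \ \|Du\|_{L^p(B)}\leq N\Big\}.
$$
Suppose that $\omega_k\to\omega$ in distributions and $u_k\in S_{B,N}(\omega_k)$. By Lemma \ref{Weak}, a subsequence of $u_k$ converges weakly in $W^{1,p}$ to some $u\in S_{B,N}(\omega)$. Along it, $u_k^*\theta$ is admissible with limit $u^*\theta$ for every $\theta\in\Lambda^2$.

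\begin{proposition}\label{Amp}
Let $\Phi_0$ be a seminorm which does not vanish identically on $P:=\{\zeta:\zeta\wedge\omega_0^{n-1}=0\}$. If $\nu_{\omega_0}(\Phi_0)=0$, then for all $B$ and $N$ there is $\omega\in\cX(B)$ with $S_{B,N}(\omega)=\emptyset$.
\end{proposition}
\begin{proof}
Fix a finite set $\Theta\subset Z_{\omega_0}$ which spans $P$. One may take the forms $e^{ij}\in P$ together with $(e^1+e^{2j-1})\wedge(e^2-e^{2j})$, $2\leq j\leq n$.

A \emph{configuration} consists of a form $\omega\in\cX(B)$ and finitely many disjoint open sets $G_i\subset B$ with labels $(a_i,\Phi_i)$, such that $\omega=a_i$ on $G_i$. Its \emph{value} is
\begin{equation}\label{Val}
\inf_{u\in S_{B,N}(\omega)}\ \sum_{\theta\in\Theta}\sum_i\int_{G_i}\Phi_i(u^*\theta)^r,
\end{equation}
where $\inf\emptyset=+\infty$.

\emph{Step 1.} Start with the form $\omega_0$ and the single set $B$, labelled $(\omega_0,\Phi_0)$. If its value is finite, the infimum is attained, by compactness and Lemma \ref{Weak}. For a minimizer $u$, the matrix $Du(x)$ is symplectic for a.e.\ $x$. The forms $u^*\theta(x)$, $\theta\in\Theta$, then span $P$, and the integrand is positive. Hence the value exceeds some $\gamma>0$.

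\emph{Step 2.} Suppose that a configuration has value greater than $\gamma$, and apply one of the rules to the label of one of its sets $G$. We show that some configuration with the resulting labels again has value greater than $\gamma$.

For (R1) this follows from (\ref{Cone}). For the other rules we define a sequence of configurations, with forms $\omega_k$, in which only $G$ is altered.

For (R3), keep $\omega_k=\omega$ and replace $G$ by the sets $G_{j,k}$ of Lemma \ref{Split}.

For (R2), choose a smooth $1$-periodic function $g$ with mean zero and values in $[-\frac\lambda{1-\lambda},1]$, equal to $1$ on an interval $I\subset(0,1)$ of length $\lambda/2$. Let $g_2$ be periodic with $g_2''=g$. Take open sets $G^k\uparrow G$ and functions $\chi_k\in C_c^\infty(G;[0,1])$ equal to $1$ on $G^k$. We let the sets grow so slowly that $\|\chi_k\|_{C^2}=o(k)$. If $E=\Lambda^2$, put
$$
\omega_k=\omega+\dif\big(k^{-1}\chi_k\,g_2'(k\xi(x))\,\eta\big).
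$$
If $E=\Lambda^{1,1}$, then $b-a=s\,\xi\wedge(\xi\circ J)$ for some real $s$, and we put
$$
\omega_k=\omega+s\,\dif(\dif\varphi_k\circ J),\qquad\varphi_k=k^{-2}\chi_k\,g_2(k\xi(x)).
$$
In both cases $\omega_k$ is closed, takes values in $E$, and tends to $\omega$ in distributions. Uniformly on $G$,
$$
\omega_k=a+\chi_k\,g(k\xi(x))\,(b-a)+o(1),
$$
and the error vanishes on $G^k$. Thus $\omega_k\in\cX(B)$ for large $k$, and $\omega_k=b$ on $L_k(\xi,I)\cap G^k$. We replace $G$ by this set.

Assume that for all large $k$ the new configuration has value at most $\gamma$. Choose $u_k\in S_{B,N}(\omega_k)$ for which the corresponding sum is at most $\gamma+1/k$, and let $u\in S_{B,N}(\omega)$ be a weak limit of a subsequence. For each $\theta$, apply Lemma \ref{Lam} or Lemma \ref{Split} on $G$, and lower semicontinuity on the other sets. It follows that the original sum (\ref{Val}) at $u$ is at most $\gamma$, a contradiction.

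\emph{Step 3.} Since $\nu_{\omega_0}(\Phi_0)=0$, Steps 1 and 2 give, for each $\eps>0$, a configuration of value greater than $\gamma$ whose labels all have size at most $\eps$. If $S_{B,N}(\omega)\neq\emptyset$ for its form $\omega$, then the value is at most $C\eps^rN^p$, because the $G_i$ are disjoint. Here $C$ depends only on $\Theta$ and $r$. This is impossible for small $\eps$.
\end{proof}

\begin{theorem}\label{Crit}
Under the assumptions of Proposition \ref{Amp}, there is a closed form with values a.e.\ in $\overline\cO$ which is nowhere $p$-solvable.
\end{theorem}
\begin{proof}
Let $\cX=\bigcup_B\cX(B)$, and let $X$ be its closure for the distance $\|\omega-\omega'\|_{L^1(\R^d)}$. This is a complete metric space of closed forms with values in $\overline\cO$. The sets
$$
F_{B,N}=\{\omega\in X:\ S_{B,N}(\omega)\neq\emptyset\}
$$
are closed. By Baire's theorem, applied to all $N$ and all balls with rational centre and radius, it suffices to show that they have empty interior.

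Let $\omega\in\cX$. We first modify $\omega$ within $\cX$, on an arbitrarily small ball around the centre of $B$, so that it equals $\omega_0$ on a smaller ball. Assume that the centre is $0$. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and put $\chi_\rho(x)=\chi(x/\rho)$ and $a=\omega(0)$.

We have $\omega-a=\dif\beta$ near $0$, with $\beta=O(|x|^2)$. The form $\omega-\dif(\chi_\rho\beta)$ differs from $\omega$ by $O(\rho)$ and equals $a$ near $0$. Next, for $b\in E$, write $b-a=\dif\beta'$ with $\beta'$ linear. Adding $\dif(\chi_{\rho'}\beta')$, with $\rho'$ small, produces the value $b$ near $0$. It changes the form by at most $C|b-a|$, with $C$ independent of $\rho'$. Finitely many such steps along a path in $\cO$ lead from $a$ to $\omega_0$. If $E=\Lambda^{1,1}$, use instead $\dif(\dif(\chi_\rho\varphi)\circ J)$, with a local potential $\varphi$. It can be taken $O(|x|^3)$ in the first step and quadratic in the others.

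Now the modified form equals $\omega_0$ on a ball $B'\subset B$. Replace it there by an element of $\cX(B')$ for which $S_{B',N}$ is empty. The result lies in $\cX\setminus F_{B,N}$. Since $\cO$ is bounded, it is as close to $\omega$ in $L^1$ as we wish.
\end{proof}

\section{Amplifying cycles and Proof of Theorem \ref{Main}}

Throughout this section either $n\geq3$ or $r>2$. Constants depend only on $r$, and they are absolute for $r\geq3$.

Let $\R^4$ be the span of $e_1,\dots,e_4$. A \emph{frame at $a$} is a basis $f_1,\dots,f_4$ of $\R^4$, completed by $f_i=e_i$ for $i\geq5$, such that $a=f^{12}+f^{34}+\dots+f^{d-1,d}$. For such a frame put $\zeta^f_{ij}=\zeta(f_i,f_j)$ and
$$
\ell^f=\zeta^f_{12}-\zeta^f_{34},\qquad\tau=\zeta_{56}+\dots+\zeta_{d-1,d}\quad(\tau=0\text{ if }n=2).
$$
We also set
$$
N^f_1=\zeta^f_{13},\quad N^f_2=\zeta^f_{14},\quad N^f_3=\zeta^f_{23},\quad N^f_4=\tfrac12\zeta(f_1+f_3,f_2-f_4),\quad N^f_5=\zeta^f_{24},
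$$
and $\Phi^f=\max_j|N^f_j|$. The $N_j^f$ form a basis of the space of functionals which depend only on $\zeta|_{\R^4}$ and vanish at $\zeta=a$.

The frame $f$ identifies $\R^4$ with $\mathbb C^2$, with complex structure $J_f$ given by $J_ff_1=f_2$ and $J_ff_3=f_4$. We write $g\sim f$ if the frame $g$ is the image of $f$ under an element of $U(2)$. In that case
\begin{equation}\label{Equi}
|\ell^g|+\Phi^g\leq C\Phi^f .
\end{equation}
Each $N^f_j$ has the form $\zeta(v,w)$ for a unitary basis $(v,w)$ of $\mathbb C^2$. It therefore equals $\zeta^g_{24}$ for some $g\sim f$. Each $N^f_j$ is tangential to some covector, and for $n\geq3$ all of them are tangential to $e^5$. So (\ref{Alt}) holds, and for every $b\in\cO$,
\begin{equation}\label{Five}
\nu_b(\Phi^f)\leq A\max_j\nu_b(N^f_j).
\end{equation}

We need two lemmas, in both of which $E=\Lambda^2$.

\begin{lemma}\label{Shear}
Let $f$ be a frame at $a$, and suppose that $a+sf^{13}\in\cO$ for $|s|\leq2t$. Then for every integer $k\geq1$,
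$$
\nu_a(\zeta^f_{24})\leq\frac{A}{kt}\,16^{k/r}\,\nu_a(\ell^f).
$$
\end{lemma}
\begin{proof}
We omit the superscript $f$ and put $a_s=a+sf^{13}$. The equation $\zeta\wedge a_s^{n-1}=0$ reads
$$
\zeta_{12}+\zeta_{34}+\tau=s\,\zeta_{24}.
$$
Let $z\in\R$. On $Z_a$ we have
\begin{equation}\label{Tan}
\ell+z\zeta_{24}=-2\zeta_{34}-\tau+z\zeta_{24},
\end{equation}
and the right side is tangential to $f^1$. Move from $a$ to $a_t$ with normal $f^1$ and weight $\frac12$. On $Z_{a_t}$ the right side of (\ref{Tan}) equals
$$
2\zeta_{12}+\tau+(z-2t)\zeta_{24},
$$
which is tangential to $f^3$. Move back from $a_t$ to $a$ with normal $f^3$ and weight $\frac12$. On $Z_a$ the last functional equals $\ell+(z-2t)\zeta_{24}$. Hence (\ref{V1}) and (\ref{V2}) give
$$
\nu_a(\ell+z\zeta_{24})\leq16^{1/r}\nu_a(\ell+(z-2t)\zeta_{24}).
$$
By iteration, $\nu_a(\ell+2kt\zeta_{24})\leq16^{k/r}\nu_a(\ell)$. Finally,
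$$
kt\,|\zeta_{24}|\leq\max(|\ell+2kt\zeta_{24}|,|\ell|).
$$
By (\ref{Tan}), both functionals on the right agree on $Z_a$ with functionals tangential to $f^1$. So (\ref{V3}) applies and completes the proof.
\end{proof}

\begin{lemma}\label{Mix}
Let $n\geq3$ and let $f$ be a frame at $a$. Suppose that $a+sg^{13}\in\cO$ whenever $g\sim f$ and $|s|\leq\frac1{10}$. Then
$$
\nu_a(\Phi^f)\leq C\min\big(\nu_a(\zeta^f_{13}),\,\nu_a(\zeta^f_{24})\big).
$$
\end{lemma}
\begin{proof}
Put $\mu=\nu_a(\Phi^f)$. For $g\sim f$ and $\eps\in(0,1)$ define
$$
h_1=g_1+\eps g_3,\quad h_2=\tfrac12(g_2+\eps^{-1}g_4),\quad h_3=\tfrac12(g_3-\eps^{-1}g_1),\quad h_4=g_4-\eps g_2 .
$$
A direct computation shows that $h$ is a frame at $a$, with
$$
h^{13}=g^{13},\qquad\zeta^h_{24}=\zeta^g_{24},\qquad\ell^h=\eps^{-1}\zeta^g_{14}-\eps\,\zeta^g_{23}.
$$
Apply Lemma \ref{Shear} to $h$, with $k=1$ and $t=\frac1{20}$. Then split $\ell^h$ into its two terms by (\ref{V3}), with the common covector $e^5$. Using (\ref{Equi}), we get
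$$
\nu_a(\zeta^g_{24})\leq C\eps^{-1}\nu_a(\zeta^g_{14})+C\eps\mu .
$$
In other words, for every unitary basis $(v,w)$,
\begin{equation}\label{Adj}
\nu_a\big(\zeta(v,w)\big)\leq C\eps^{-1}\nu_a\big(\zeta(J_fv,w)\big)+C\eps\mu .
\end{equation}

Take for $(v,w)$ the pairs
$$
(f_4,f_1),\qquad(f_2,f_3),\qquad2^{-1/2}(f_2-f_4,\ f_1+f_3).
$$
Up to sign, $\zeta(v,w)$ is $N_2^f$, $N_3^f$, $N_4^f$ respectively, and $\zeta(J_fv,w)$ is $N_1^f$ in all three cases. For $(v,w)=(f_2,f_4)$ the two functionals are $N_5^f$ and $-N_2^f$. Use (\ref{Adj}) with $\eps^2$ in place of $\eps$ for the first three pairs, and with $\eps$ for the last one. By (\ref{Five}),
$$
\mu\leq C\eps^{-3}\nu_a(N_1^f)+C\eps\mu .
$$
A fixed small $\eps$ gives $\mu\leq C\nu_a(\zeta^f_{13})$. The bound by $\nu_a(\zeta^f_{24})$ follows from this one for the frame $(f_2,-f_1,f_4,-f_3)\sim f$, together with (\ref{Equi}).
\end{proof}

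\begin{proof}[Proof of Theorem \ref{Main}]
Let $e$ be the standard frame at $\omega_0$, and put $\mu=\nu_{\omega_0}(\Phi^e)<\infty$. By Theorem \ref{Crit}, it suffices in each case to choose $\cO$ so that $\mu\leq\frac12\mu$.

Let $E=\Lambda^2$, and suppose that $\omega_0+sg^{13}\in\cO$ for all $g\sim e$ and $|s|\leq2t$. Then (\ref{Five}), Lemma \ref{Shear} and (\ref{Equi}) give
\begin{equation}\label{Cyc}
\mu\leq\frac{C}{kt}\,16^{k/r}\mu,\qquad k\geq1 .
\end{equation}

\emph{Case (i).} Here $r=1$. Let $\cO$ be the component containing $\omega_0$ of the open set
$$
\big\{a\in\Lambda^2:\ |a-\omega_0|<3t,\ \ |a^n/\omega_0^n-1|<\tfrac12\big\}.
$$
Since $(\omega_0+sg^{13})^n=\omega_0^n$, (\ref{Cyc}) applies. Take $k=1$ and $t$ large.

\emph{Case (iv).} Let $\cO=\{a\in\Lambda^2:|a-\omega_0|<\delta\}$. Its closure consists of nondegenerate forms because $\delta<1$. Take $C_0\geq6$, so that $r\geq3$, and use (\ref{Cyc}) with $t=\delta/4$ and $k=\lfloor r\rfloor$. We obtain $\mu\leq C(p\delta)^{-1}\mu=(C/C_0)\mu$, with $C$ absolute. It remains to take $C_0\geq2C$.

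\medskip
For the other two cases let $M\geq2$ be large, and put
$$
a_{s,t}=s\,e^{12}+t\,e^{34}+e^{56}+\dots+e^{d-1,d}.
$$
The set $\cO$ will allow the relevant coefficient to range over $(\frac12,3M)$. We can then raise it from $1$ to $M$ by a move of weight $1/(4M)$, since the other end of the segment is at $1-\frac{M-1}{4M-1}>\frac34$. We can lower it from $M$ to $1$ by a move of weight $\frac12$, since the other end is at $2M-1$. The factors in (\ref{V2}) are $(8M)^{1/r}$ and $4^{1/r}$ respectively. All constants below are independent of $M$.

\emph{Case (ii).} Let $\cO\subset\Lambda^2$ consist of the forms
$$
s\,e^1\wedge(e^2+\eta)+b,\qquad\tfrac12<s<3M,\quad|\eta|<\tfrac14,\quad|b-(\omega_0-e^{12})|<\tfrac14,
$$
where $\eta$ is a combination of $e^3,\dots,e^d$, and $b$ is a $2$-form not involving $e^1$. These conditions are convex in $(s,s\eta,b)$, so $\cO$ is convex. In the basis $(e_1/s,e_2,\dots,e_d)$, an element of $\overline\cO$ is within distance $\frac12$ of the standard form. It is therefore nondegenerate.

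Put $a=a_{M,1}$ and $f=(e_1/M,e_2,e_3,e_4)$, which is a frame at $a$. The set $\cO$ contains the ball of radius $\frac18$ around $\omega_0$. It also contains the ball of radius $\frac18$ around $a$, for the norm defined by the basis $f$. So Lemma \ref{Mix} applies both to $(\omega_0,e)$ and to $(a,f)$. Note that $\zeta^f_{24}=\zeta_{24}$ and $\zeta^f_{13}=\zeta_{13}/M$.

Going up with normal $e^1$, to which $\zeta_{24}$ is tangential, we get
$$
\mu\leq C\nu_{\omega_0}(\zeta_{24})\leq CM^{1/r}\nu_a(\zeta_{24})\leq CM^{1/r}\nu_a(\Phi^f).
$$
Going down with normal $e^2$, to which $\zeta_{13}$ is tangential, we get
$$
\nu_a(\Phi^f)\leq CM^{-1}\nu_a(\zeta_{13})\leq CM^{-1}\nu_{\omega_0}(\zeta_{13})\leq CM^{-1}\mu .
$$
Thus $\mu\leq CM^{1/r-1}\mu$. Since $r>1$, a large $M$ suffices.

\emph{Case (iii).} Let $\cO=\{b\in\Lambda^{1,1}:\frac12\omega_0<b<3M\omega_0\}$ and $a=a_{M,M}$. On $Z_{a_{s,t}}$ we have
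$$
\zeta_{12}/s+\zeta_{34}/t+\tau=0 .
$$
We go up from $\omega_0$ to $a_{M,1}$ with normal $e^1$, and then to $a$ with normal $e^3$:
\begin{align*}
\nu_{\omega_0}(\ell^e)=\nu_{\omega_0}(2\zeta_{34}+\tau)
&\leq(8M)^{1/r}\nu_{a_{M,1}}(2\zeta_{34}+\tau)\\
&=(8M)^{1/r}\nu_{a_{M,1}}(2\zeta_{12}/M+\tau)\\
&\leq(8M)^{2/r}\nu_a(2\zeta_{12}/M+\tau)=(8M)^{2/r}M^{-1}\nu_a(\ell^e).
\end{align*}
The functional $\zeta_{24}$ is tangential to both $e^1$ and $e^3$. Going down along the same path gives $\nu_a(\zeta_{24})\leq16^{1/r}\nu_{\omega_0}(\zeta_{24})$.

Both $\cO$ and $a$ are invariant under $U(2)$, so these two computations are valid in every frame $g\sim e$. The second one and (\ref{Five}) give $\nu_a(\Phi^e)\leq C\mu$. The first one and (\ref{Equi}) then give
\begin{equation}\label{ASD}
\nu_{\omega_0}(\ell^g)\leq CM^{2/r-1}\mu,\qquad g\sim e .
\end{equation}

We now use the condition $\zeta\wedge\zeta=0$. It implies that the self-dual and anti-self-dual parts of $\zeta|_{\R^4}$ have the same norm. The $U(2)$-orbit of $e^{12}-e^{34}$ spans the anti-self-dual forms. Hence there are three frames $g,g',g''\sim e$ such that
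$$
\Phi^e\leq C\max(|\ell^g|,|\ell^{g'}|,|\ell^{g''}|)\quad\text{on }Z_{\omega_0}.
$$
By (\ref{Tan}), each of these three functionals agrees on $Z_{\omega_0}$ with a tangential one. As $r>2$, we may apply (\ref{V3}), and (\ref{ASD}) yields $\mu\leq CM^{2/r-1}\mu$. Again a large $M$ suffices.
\end{proof}

\section{Moser's flow and Proof of Theorem \ref{Pos}}

We run Moser's argument \cite{Mo} along the mollifications of $\omega$. For volume forms, flows along a smoothing were used in \cite{ASV,KM}. The velocity has a gradient of size $\delta/t$, so Gronwall's lemma does not bound the derivative of the flow. We prove instead that its logarithm is exponentially integrable, as was done for stochastic flows in \cite[Section 3]{Zh} and for flows on the line in \cite{JLX}.

In this section constants depend only on $d$. Let $v$ be a smooth vector field on $(0,1]\times\R^d$, and put
$$
\kappa(t,x)=\sum_{j=0}^3t^j|\nabla^jv(t,x)| .
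$$
Assume that for all $x$ and all $R\leq1$,
\begin{equation}\label{Car}
\kappa\leq\delta,\qquad\int_0^R\!\!\int_{B_R(x)}\kappa(t,y)^2\,\frac{\dif y\,\dif t}{t}\leq\delta^2R^d .
\end{equation}
Let $\phi_{t,s}$ be the flow of $v$ from time $t$ to time $s$, and put $\psi_t=\phi_{t,1}$.

\begin{proposition}\label{Flow}
There is $c_1>0$ such that, if (\ref{Car}) holds with $\delta\leq c_1$, then $\psi_t$ and $\psi_t^{-1}$ converge uniformly as $t\downarrow0$ to a homeomorphism $\psi$ of $\R^d$ and its inverse. Moreover,
$$
\sup_{0<t\leq1}\int_{B_2(0)}|D\psi_t|^{c_1/\delta}<\infty .
$$
\end{proposition}
\begin{proof}
For $t\leq s$ and small $\delta$, Gronwall's lemma gives
\begin{equation}\label{Gr}
|\phi_{t,s}(x)-x|\leq\delta s,\qquad|D\phi_{t,s}|\leq C(s/t)^{1/4},\qquad\det D\phi_{t,s}\geq(t/s)^{1/4}.
\end{equation}
We have $\p_t\psi_t=-D\psi_t\,v$. So $|\p_t\psi_t|\leq Ct^{-1/4}$, and also $|\p_t\psi_t^{-1}|\leq\delta$. Both families therefore converge uniformly, and the limits are continuous and mutually inverse.

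\emph{Step 1.} Put $F=D\psi_t$, with the Hilbert--Schmidt norm, and
$$
g=\frac{t|\nabla F|+t^2|\nabla^2F|}{|F|},\qquad\mathcal D=\p_t+v\cdot\nabla .
$$
Then $\mathcal DF=-F\,Dv$. Differentiating in $x$, we get
\begin{align*}
|\mathcal D\nabla F|&\leq C\big(|\nabla v||\nabla F|+|\nabla^2v||F|\big),\\
|\mathcal D\nabla^2F|&\leq C\big(|\nabla v||\nabla^2F|+|\nabla^2v||\nabla F|+|\nabla^3v||F|\big).
\end{align*}
Hence, for small $\delta$ and almost everywhere along each trajectory,
$$
t\,\mathcal Dg\geq g-C\delta g-C\kappa\geq\tfrac12g-C\kappa .
$$
Since $g(1,\cdot)=0$, integration gives
\begin{equation}\label{gest}
g(t,x)\leq C\int_t^1\Big(\frac ts\Big)^{1/2}\kappa(s,\phi_{t,s}(x))\,\frac{\dif s}s\leq C\delta .
\end{equation}

Let $B$ be a ball of radius $R\leq1$, and let $t\leq R$. The part $s>R$ of the integral in (\ref{gest}) is at most $C\delta(t/R)^{1/2}$. For the other part use the Cauchy--Schwarz inequality and change variables by (\ref{Gr}). This gives
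$$
\int_Bg(t,x)^2\dif x\leq C\delta^2R^d\,\frac tR+C\int_t^R\Big(\frac ts\Big)^{1/4}\int_{2B}\kappa(s,y)^2\,\frac{\dif y\,\dif s}s .
$$
Integrating with respect to $\dif t/t$ and using (\ref{Car}), we obtain
\begin{equation}\label{gcar}
\int_0^R\!\!\int_Bg^2\,\frac{\dif x\,\dif t}t\leq C\delta^2R^d .
\end{equation}

\emph{Step 2.} Put $h_t=\log|F(t,\cdot)|$. From $\p_tF_{ij}=-\p_j(Fv)_i$ we get
$$
\p_th=-\operatorname{div}w+q,\qquad w=\frac{F^{T}Fv}{|F|^2},\qquad q=\sum_{i,j}\p_j\Big(\frac{F_{ij}}{|F|^2}\Big)(Fv)_i .
$$
By (\ref{gest}),
$$
|w|+t|\nabla w|+t^2|\nabla^2w|\leq C\kappa,\qquad|q|\leq C\kappa g/t .
$$
Let $B$ have radius $R$, with $t<R\leq1$. By (\ref{Car}) and (\ref{gcar}),
$$
\int_t^R\!\!\int_B|q|\,\dif x\,\dif s\leq C\delta^2R^d .
$$
Take $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$, with $|\nabla^j\chi|\leq CR^{-j}$ for $j\leq2$, and put $W_s=\chi\,w(s,\cdot)$. For $\xi\neq0$ we have $\int_0^\infty\frac{s^2|\xi|^2}{1+s^4|\xi|^4}\frac{\dif s}s=\frac\pi4$. Plancherel's theorem and the Cauchy--Schwarz inequality in $s$ therefore give
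$$
\Big\|\int_t^R\operatorname{div}W_s\,\dif s\Big\|_{L^2}^2\leq C\int_t^R\big(\|W_s\|_{L^2}^2+s^4\|\nabla^2W_s\|_{L^2}^2\big)\frac{\dif s}s\leq C\delta^2R^d .
$$
Combining the last two bounds,
\begin{equation}\label{Osc}
\frac1{|B|}\int_B|h_t-h_R|\leq C\delta .
\end{equation}

\emph{Step 3.} By (\ref{gest}), $|\nabla h_s|\leq C\delta/s$ for all $s$. So the mean oscillation of $h_t$ is at most $C\delta$ on balls of radius $R\leq t$. By (\ref{Osc}) the same holds for $t<R\leq1$. Since $h_1=\log\sqrt d$ is constant, (\ref{Osc}) with $R=1$ and a covering argument show that the average of $|h_t-h_1|$ over any ball of radius at least $1$ is at most $C\delta$. Thus $\|h_t\|_{BMO}\leq C\delta$ uniformly in $t$, and the mean of $h_t$ over $B_2(0)$ is bounded. Lemma \ref{JN} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pos}]
Put $\delta=c/p$. After a translation and a dilation, we may assume that the given point is $0$ and that $B_5\subset U$, where $B_R=B_R(0)$. Let $\rho\geq0$ be an even smooth function with integral one, supported in $B_1$. For $x\in B_4$ and $0<t\leq1$ put
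$$
\omega_t(x)=\int\omega(x+tz)\rho(z)\,\dif z,\qquad\alpha_t(x)=\int\iota_z\omega(x+tz)\rho(z)\,\dif z .
$$
The forms $\omega_t$ are smooth and closed, and $|\omega_t-\omega_0|\leq\delta$. Cartan's formula gives $\p_t\omega_t=\dif\alpha_t$. Fix $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and define $v$ by $\iota_v\omega_t=-\chi\alpha_t$. Since $t^j|\nabla^j\omega_t|\leq C$ for $j\leq3$,
$$
\kappa\leq C\,1_{B_4}\sum_{j=0}^3t^j|\nabla^j\alpha_t| .
$$
As $\rho$ is even, each $t^j\nabla^j\alpha_t$ is a convolution of $\omega-\omega_0$ with a dilate of a fixed smooth kernel, which is supported in $B_1$ and has integral zero. Apply Lemma \ref{LP} to $(\omega-\omega_0)1_{B_{2R}(x)\cap B_5}$. It follows that (\ref{Car}) holds with $C\delta$ in place of $\delta$. If $c$ is small, Proposition \ref{Flow} shows that $\psi_t$ is bounded in $W^{1,p}(B_2)$ and converges uniformly to a homeomorphism $\psi$.

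Trajectories starting in $B_2$ stay in $B_3$. Along them,
$$
\p_s(\phi_{t,s}^*\omega_s)=\phi_{t,s}^*(\dif\iota_v\omega_s+\dif\alpha_s)=0 .
$$
Hence $\psi_t^*\omega_1=\omega_t$ on $B_2$. By the classical Darboux theorem there is a smooth chart $\Gamma$ near $\psi(0)$ with $\Gamma^*\omega_0=\omega_1$. On a small ball $V$ around $0$, and for small $t$, put
$$
u_t=\Gamma\circ\psi_t,\qquad u=\Gamma\circ\psi .
$$
Then $u_t^*\omega_0=\omega_t$, and $u_t\to u$ weakly in $W^{1,p}(V)$. By Lemma \ref{Weak}, $u\in\sS^p_\omega(V)$.

Finally, the matrix identity $Du_t^{T}\omega_0Du_t=\omega_t$ gives $|(Du_t)^{-1}|\leq C|Du_t|$ and $|\det Du_t|\leq C$. So $\int_{u_t(V)}|D(u_t^{-1})|^p$ is bounded in $t$. Since $\psi_t^{-1}\to\psi^{-1}$ uniformly, every compact subset of $u(V)$ lies in $u_t(V)$ for small $t$, and $u_t^{-1}\to u^{-1}$ uniformly on it. Therefore $u^{-1}\in W^{1,p}(u(V))$.
\end{proof}

\section{Appendix}

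The first lemma is the weak continuity of $2\times2$ minors. Part (i) follows from the identity $\dif u^i\wedge\dif u^j=\dif(u^i\dif u^j)$ and Rellich's theorem. Part (ii) follows by mollification from the inequalities of Jensen and Fatou.

\begin{lemma}\label{Weak}
Let $p\geq2$, let $B$ be a ball, and let $u_k\to u$ weakly in $W^{1,p}(B;\R^d)$. Let $\theta\in\Lambda^2$.
\begin{enumerate}[(i)]
\item The forms $u_k^*\theta$ are closed and bounded in $L^{p/2}(B)$, and they converge to $u^*\theta$ in distributions.
\item For every seminorm $\Phi$ and every open $G\subset B$,
$$
\int_G\Phi(u^*\theta)^{p/2}\leq\liminf_k\int_G\Phi(u_k^*\theta)^{p/2}.
$$
\end{enumerate}
\end{lemma}

The next lemma is the John--Nirenberg inequality \cite{JN}.

\begin{lemma}\label{JN}
There are $c_d,C_d>0$ such that, whenever $\|h\|_{BMO(\R^d)}\leq\beta$ and $B$ is a ball,
$$
\int_B\exp\big(c_d|h-h_B|/\beta\big)\leq C_d|B|,
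$$
where $h_B$ is the mean of $h$ over $B$.
\end{lemma}

The last lemma is a consequence of Plancherel's theorem.

\begin{lemma}\label{LP}
Let $K\in C_c^\infty(\R^d)$ have integral zero, and put $K_t=t^{-d}K(\cdot/t)$. Then for all $f\in L^2(\R^d)$,
$$
\int_0^\infty\|f*K_t\|_{L^2}^2\,\frac{\dif t}t\leq C_K\|f\|_{L^2}^2 .
$$
\end{lemma}

\end{document}
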